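\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{A symmetric model of Ramsey's theorem for pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\REC}{\mathrm{REC}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ATRo}{\mathsf{ATR}_0}
\newcommand{\RT}{\mathsf{RT}^2}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\begin{document}

\maketitle

\begin{abstract}
We construct a countable $\omega$-model of weak K\"onig's lemma and Ramsey's theorem for pairs in which every definable real is recursive. We also answer, in the negative, both of the questions on $\WKLo$ raised by Simpson in \emph{A symmetric $\beta$-model}. Finally, we show that two $\omega$-models of $\WKLo$ intersect in an $\omega$-model of $\WKLo$ unless they jointly compute $0'$.
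\end{abstract}

\tableofcontents

\section{The main results}
\label{sec:main}

This paper concerns definability in models of subsystems of second order arithmetic. Our notation follows \cite{sosoa}. A \emph{real} is a subset of $\omega$, identified with its characteristic function. The $\omega$-models of $\RCAo$ are the Turing ideals, and the smallest of them is $\REC$.

A real $A\in M$ is \emph{definable} in $M$ if it is the only solution in $M$ of some formula $\varphi(X)$ without parameters. Call $M$ \emph{symmetric} if all reals definable in $M$ are recursive. Let $\RT$ be the statement that every coloring of pairs of integers with finitely many colors has an infinite homogeneous set.

Both weak K\"onig's lemma and $\RT$ fail in $\REC$. Friedman \cite[Theorem 1.6]{friedman} found that $\WKLo$ nevertheless has a symmetric $\omega$-model. Simpson \cite{symm} derived this, together with its analog for $\beta$-models, from a permutation argument. Our main result extends Friedman's theorem to Ramsey's theorem for pairs.

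\begin{thm}\label{thm:rt}
$\WKLo+\RT$ has a countable symmetric $\omega$-model.
\end{thm}

Thus no formula, of any complexity, can be proved in $\WKLo+\RT$ to define a nonrecursive real.

\begin{rem}
Seetapun \cite{seetapun} proved that any given nonrecursive real is omitted by some $\omega$-model of $\WKLo+\RT$. That theorem leaves room for a formula which defines a nonrecursive real in every model, with a value depending on the model. Theorem \ref{thm:rt} excludes this, and appears to be new.

The theorem cannot be extended to triples, since Ramsey's theorem for triples implies that $0'$ exists \cite{jockusch72}. Unlike the result for $\WKLo$ alone \cite[Theorem 3.3]{symm}, it also cannot be extended to definability from parameters. Indeed, it follows from \cite{hss} that every $\omega$-model of $\RT$ contains a 1-generic real $G$, and such a $G$ is recursively enumerable in some $Y<_TG$ \cite{jockusch80}.
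\end{rem}

The first step is a version of Simpson's construction which applies to any $\omega$-model. A \emph{$\Sigma^1_1$ singleton} of $N$ is a real defined in $N$ by a $\Sigma^1_1$ formula.

\begin{thm}\label{thm:general}
For every countable $\omega$-model $N$ of $\RCAo$ there is a countable $\omega$-model $M$ of $\RCAo$ such that
\begin{enumerate}
\item $M$ satisfies every $\Pi^1_2$ sentence true in $N$, and
\item the reals definable in $M$ are exactly the $\Sigma^1_1$ singletons of $N$.
\end{enumerate}
\end{thm}

We need this for sequences of models, and for models with extra predicates. A \emph{structure} $\MM$ is a countable Turing ideal $M$ together with countably many relations whose arguments range over $\omega$ or $M$. The terms \emph{definable} and \emph{symmetric} refer to the full language of $\MM$.

A formula is \emph{basic} if it has no set quantifiers. With $\theta$ basic, formulas $\exists\vec Y\,\theta$ are \emph{existential}, and sentences $\forall\vec k\,\forall\vec X\,\exists\vec Y\,\theta$ are \emph{$\forall\exists$ sentences}.

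Let $\MM_0,\MM_1,\dots$ be structures for one language, such that each existential sentence true in $\MM_n$ is true in $\MM_{n+1}$. Add set constants $C_i$, $i\in\omega$. A \emph{realization} of a basic sentence $p$ in $\MM_n$ is an assignment of elements of $M_n$ to the constants which makes $p$ true. A \emph{condition} is a basic sentence which has a realization in some $\MM_n$, and hence in all later ones. Put $q\le p$ if every realization of $q$, in any $\MM_n$, realizes $p$. Observe that
\begin{quote}
$(*)$\quad the conjunction of two conditions with no set constants in common is a condition.
\end{quote}

Fix a countable transitive model of a sufficient fragment of $\mathsf{ZFC}$ containing $\langle\MM_n\rangle_{n\in\omega}$, and let $H$ be a filter of conditions generic over it. For each basic sentence $\chi$, exactly one of $\chi$ and $\lnot\chi$ is in $H$. If $\exists k\,\chi(k)$ is in $H$, then $\chi(k)\in H$ for some $k\in\omega$, because any realization supplies a witness. Put
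\[
G_i=\{k:(k\in C_i)\in H\}.
\]
Interpret $C_i$ as $G_i$, and interpret the relation symbols on $\{G_i:i\in\omega\}$ according to the atomic sentences in $H$. This is unambiguous, since $G_i=G_j$ implies that $\forall k\,(k\in C_i\leftrightarrow k\in C_j)$ is in $H$. By induction, a basic sentence is true under this interpretation if and only if it belongs to $H$. We call the resulting model, without the constants, a \emph{generic limit} of the sequence.

\begin{lem}\label{lem:limit}
\mbox{}
\begin{enumerate}
\item An existential sentence holds in a generic limit if and only if it holds in some $\MM_n$.
\item Let $\theta(\vec X,\vec Y)$ be basic. Suppose that $p\land\theta(\vec C,\vec D)$ is a condition whenever $p$ is a condition, $\vec C$ are constants, and $\vec D$ are distinct constants occurring in neither $p$ nor $\vec C$. Then every generic limit satisfies $\forall\vec X\,\exists\vec Y\,\theta$. In particular, generic limits satisfy each $\forall\exists$ sentence true in all $\MM_n$, and so they are Turing ideals.
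\item Any two generic limits are elementarily equivalent.
\item A real $A$ is definable in a generic limit if and only if a single existential formula defines $A$ in $\MM_n$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An existential sentence true in the limit has an instance in $H$, so it holds in some $\MM_n$. Conversely, if it holds in some $\MM_n$, then by $(*)$ an instance of it with new constants can be conjoined to any condition.

(2) The hypothesis says that, for each $\vec C$, the conditions supplying witnesses are dense. Initial number quantifiers are handled by substituting numerals. Closure under join and under Turing reducibility is expressed by $\forall\exists$ sentences.

(3) Otherwise some $p$ forces a sentence $\varphi$ of the original language, while some $q$ forces $\lnot\varphi$. Let $\pi$ be a permutation of finitely many constants which moves those of $p$ away from those of $q$. Applying $\pi$ to a generic filter does not change the generic limit, so $\pi(p)$ also forces $\varphi$. But $\pi(p)$ and $q$ are compatible by $(*)$.

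(4) Suppose that the existential formula $\varphi$ defines $A$ in all late $\MM_n$. By (1), a generic limit satisfies $\exists X\,\varphi(X)$, and it satisfies none of the sentences $\exists X\,(\varphi(X)\land X(k)=1-A(k))$, $k\in\omega$. So $\varphi$ defines $A$ there.

Now suppose that there is no such formula. For each condition $p$ and each $i$, some realization of $p$ gives $C_i$ a value other than $A$, since otherwise we could obtain such a formula from $p$. So the conditions which imply $C_i(k)=1-A(k)$ for some $k$ are dense. Meeting these additional dense sets gives a generic limit which omits $A$. However, a real definable in one generic limit belongs to all of them. To see this, apply (3) to the sentences $\exists!X\,\varphi(X)$ and $\exists X\,(\varphi(X)\land k\in X)$, $k\in\omega$, where $\varphi$ is its definition. Hence $A$ is not definable.
\end{proof}

Theorem \ref{thm:general} follows by taking $\MM_n=N$ for all $n$.

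\medskip

For Theorem \ref{thm:rt} we need ways of enlarging a structure without destroying its symmetry. Consider a notion of forcing whose conditions are coded by elements of $M$, and which adds a finite or infinite sequence $G$ of reals $G_i$. Call it \emph{definable} in $\MM$ if the set of conditions, the ordering, and the relation ``$p$ forces $k\in G_i$'' are definable without parameters. Here $G$ is \emph{generic} if its filter meets all dense sets definable in $\MM$ with parameters. Let $M[G]$ be the Turing ideal generated by $M$ and the reals $G_i$.

\begin{lem}\label{lem:forcing}
Let $\MM$ be symmetric. Suppose that a notion of forcing definable in $\MM$ has the following properties.
\begin{enumerate}
\item[(a)] For any conditions $p,q$ there are generics $G,\widetilde G$ through $p,q$ respectively with $M[G]=M[\widetilde G]$.
\item[(b)] For every real $A\notin M$ there is a generic $G$ with $A\notin M[G]$.
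\end{enumerate}
Then the $\omega$-model $M[G]$ is symmetric for every generic $G$.
\end{lem}

\begin{proof}
Each real of $M[G]$ has the form $\Phi_e(Z\oplus G_0\oplus\dots\oplus G_k)$, where $Z\in M$ and $\Phi_e$ is a Turing functional. So each formula about $M[G]$ translates into a formula about $G$ whose quantifiers range over $\omega$ and $M$. The usual recursion shows that the forcing relation for that formula is definable in $\MM$, and that truth agrees with forcing. By (a), the theory of $M[G]$ is independent of $G$.

Let $\varphi$ define $A$ in $M[G]$. Then $A$ belongs to all generic extensions, so $A\in M$ by (b). Moreover $k\in A$ if and only if some condition forces $\exists X\,(\varphi(X)\land k\in X)$. Thus $A$ is definable in $\MM$, and therefore recursive.
\end{proof}

\begin{lem}\label{lem:wkl}
Every countable symmetric $\omega$-model $M$ of $\RCAo$ is included in a countable symmetric $\omega$-model of $\WKLo$.
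\end{lem}

\begin{proof}
Force with the nonempty subsets of $(2^\omega)^\omega$ which depend on finitely many coordinates and are $\Pi^0_1(Z)$ for some $Z\in M$, ordered by inclusion. By compactness, nonemptiness and inclusion are arithmetical in the codes. So the forcing is definable. Property (a) holds because a permutation of finitely many coordinates moves the coordinates of one condition away from those of another.

For (b), let $A\notin M$. Consider a condition $P$ and a computation $\Phi_e(Z\oplus G_0\oplus\dots\oplus G_k)$. We may assume that $P$ is $\Pi^0_1(Z)$. For each $n$, the points of $P$ at which the computation on input $n$ fails to converge to $A(n)$ form a $\Pi^0_1(Z)$ set. If all these sets were empty, compactness would give $A\le_TZ$. So one of them is a condition, and (b) follows.

Finally, given $P$, $Z$ and $k$, choose an unused coordinate $j>k$. We may strengthen $P$ by requiring $G_j$ to extend the universal $\{0,1\}$-valued partial function recursive in $Z\oplus G_0\oplus\dots\oplus G_k$. Then $G_j$ computes a path through each infinite binary tree recursive in this join. Hence $M[G]\models\WKLo$, and Lemma \ref{lem:forcing} applies.
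\end{proof}

The usual methods of adding homogeneous sets choose a color for each coloring in turn, and nothing prevents these choices from making a nonrecursive real definable. We shall make all the choices at once by means of ultrafilters. The next lemma shows that an ultrafilter can be named without losing symmetry.

\begin{lem}\label{lem:ultra}
Let $\MM$ be symmetric. Let $\J\subseteq M$ be definable in $\MM$ without parameters, and suppose that no finitely many members of $\J$ cover $\omega$. Then there is a symmetric structure $(\MM',\V')$ such that $\MM'\equiv\MM$ and $\V'$ is an ultrafilter on the Boolean algebra $M'$ disjoint from $\J^{\MM'}$.
\end{lem}

\begin{proof}
Add a relation symbol for each formula of $\MM$. This preserves symmetry. The meanings of the new symbols are fixed, by induction on formulas, by $\forall\exists$ sentences.

For a set $\Gamma$ of formulas $\gamma(X)$ without parameters, call a member of $M$ \emph{$\Gamma$-small} if it satisfies some formula of $\Gamma$. Choose $\Gamma$ maximal such that it contains the definition of $\J$ and no finitely many $\Gamma$-small sets cover $\omega$. Let $\V$ be an ultrafilter on $M$ containing no $\Gamma$-small set.

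We claim that every real defined in $(\MM,\V)$ by an existential formula is recursive. Let $\exists\vec Y\,\theta(X,\vec Y)$ define $A$, with witnesses $\vec B$. The symbol $\V$ occurs in $\theta$ only in the atomic formulas $\V(X)$ and $\V(Y_j)$. Replace each of them by its truth value at $(A,\vec B)$, obtaining $\theta_0$. Let $b(X,\vec Y)$ be the intersection of $X$ and the sets $Y_j$, each complemented when the corresponding member of $(A,\vec B)$ is not in $\V$. Put
\[
\chi(X,W)\;\equiv\;\exists\vec Y\,\bigl(\theta_0(X,\vec Y)\land W=b(X,\vec Y)\bigr).
\]
This is a formula of $\MM$. We have $\chi(A,W)$ for some $W\in\V$. Conversely, $\chi(X,W)$ and $W\in\V$ together imply $X=A$.

The formula $\exists X\,\chi(X,W)$ holds of a member of $\V$, so it is not in $\Gamma$. By maximality there are $\gamma_1,\dots,\gamma_r\in\Gamma$ and $m\ge1$ such that
\[
\bigwedge_{i=1}^r\gamma_i(I_i)\;\land\;\bigwedge_{j=1}^m\chi(X_j,W_j)\;\land\;
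I_1\cup\dots\cup I_r\cup W_1\cup\dots\cup W_m=\omega
\]
has a solution in $M$. Let $S_0$ be the set of tuples $(X_1,\dots,X_m)$ occurring in solutions. It is nonempty and definable in $\MM$. In any solution some $W_j$ belongs to $\V$, because no $I_i$ does. So every tuple in $S_0$ has a coordinate equal to $A$.

Suppose that $A$ is not definable in $\MM$. We find nonempty definable sets $S_0\supseteq S_1\supseteq\dots\supseteq S_m$. The $j$th projection of $S_{j-1}$ is not $\{A\}$, so for some $k$ a tuple in $S_{j-1}$ has $X_j(k)=1-A(k)$. Fix this $k$, and let $S_j$ consist of all such tuples. No tuple in $S_m$ has a coordinate equal to $A$, a contradiction. Hence $A$ is definable in $\MM$, and the claim follows.

Now let $(\MM',\V')$ be a generic limit of the constant sequence $(\MM,\V)$. It is symmetric by the claim and Lemma \ref{lem:limit}(4). Its other required properties are expressed by $\forall\exists$ sentences, so they follow from Lemma \ref{lem:limit}(2).
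\end{proof}

\begin{lem}\label{lem:rt}
Let $N$ be a countable symmetric $\omega$-model of $\WKLo$. Then there are countable Turing ideals $N'\subseteq N''$ such that $N'\equiv N$, $N''$ is symmetric, and every finite coloring of pairs in $N'$ has an infinite homogeneous set in $N''$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:ultra} to the family of finite sets. After replacing $N$ by an elementarily equivalent model, we have a symmetric structure $(N,\U_0)$ in which $\U_0$ is a nonprincipal ultrafilter on $N$.

Identify $\omega$ with $\omega\times\omega$. For a relation $E\in N$ put
\[
E_x=\{y:(x,y)\in E\},\qquad E^*=\{x:E_x\in\U_0\}.
\]
The map $E\mapsto E^*$ is a Boolean homomorphism. The set $E^*$ need not belong to $N$. Let $\J$ consist of those $E\in N$ such that, for some $Z\in N$, the set $E^*$ lies in a $\Pi^0_1(Z)$ class disjoint from $\U_0$. This family is definable in $(N,\U_0)$.

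No finitely many members of $\J$ cover $\omega\times\omega$. For suppose that $E_1,\dots,E_m$ do, and let $\D_1,\dots,\D_m$ be the corresponding classes. The class
\[
\{(X_1,\dots,X_m)\in\D_1\times\dots\times\D_m:X_1\cup\dots\cup X_m=\omega\}
\]
is $\Pi^0_1$ in a member of $N$, and it contains $(E_1^*,\dots,E_m^*)$. Since $N\models\WKLo$, it has a member in $N$. One coordinate of that member belongs to $\U_0$, which is impossible.

Apply Lemma \ref{lem:ultra} again. We obtain a symmetric structure $(N',\U_0',\V)$ such that $(N',\U_0')\equiv(N,\U_0)$ and $\V$ is an ultrafilter on $N'$ disjoint from $\J$. From now on $E^*$ and $\J$ are interpreted in this structure.

Let $\B=\{E^*:E\in N'\}$. This Boolean algebra includes $N'$, since $(X\times\omega)^*=X$. If $E^*=\emptyset$, then $E\in\J$, as witnessed by the class $\{\emptyset\}$. Therefore $\U=\{E^*:E\in\V\}$ is an ultrafilter on $\B$. Since $\V$ is disjoint from $\J$, we have
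\begin{quote}
$(**)$\quad for $Z\in N'$, every $\Pi^0_1(Z)$ class which meets $\U$ also meets $\U_0'$.
\end{quote}
Applying $(**)$ to the classes $\{X\}$, $X\in N'$, gives $\U\cap N'\subseteq\U_0'$. Both sides are ultrafilters on $N'$, so they are equal. In particular all members of $\U$ are infinite.

We now use Mathias forcing for $\U$. For binary strings $\sigma\subseteq\tau$, call $\tau$ a \emph{$B$-extension} of $\sigma$ if every $x\ge|\sigma|$ with $\tau(x)=1$ belongs to $B$. The conditions are the pairs $(\sigma,B)$ with $B\in\U$. Put $(\tau,C)\le(\sigma,B)$ if $\tau$ is a $B$-extension of $\sigma$ and $C\subseteq B$. Coding $B$ by any $E\in\V$ with $E^*=B$ makes this forcing definable in $(N',\U_0',\V)$. A generic real $G$ is infinite, and it is almost included in every member of $\U$.

To verify (a) of Lemma \ref{lem:forcing}, take conditions $(\sigma,B)$ and $(\tau,C)$. Pad with zeros so that $|\sigma|=|\tau|$. Let $G$ be generic through $(\sigma,B\cap C)$. Replacing its initial segment $\sigma$ by $\tau$ gives a generic through $(\tau,B\cap C)$ of the same Turing degree.

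To verify (b), fix $A\notin N'$, $Z\in N'$, a functional $\Phi$ and a condition $(\sigma,B)$. Let $\D$ be the class of all $D\subseteq\omega$ such that no two $D$-extensions $\tau$ of $\sigma$ give different convergent values $\Phi(Z\oplus\tau)(n)$ at the same argument $n$. This class is $\Pi^0_1(Z)$.

If $B\notin\D$, then some $B$-extension $\tau$ of $\sigma$ gives a value which disagrees with $A$. So $(\tau,B)$ forces $\Phi(Z\oplus G)\ne A$.

If $B\in\D$, then $(**)$ provides $X\in\U_0'\cap\D$, and $(\sigma,B\cap X)$ is a condition. Suppose that $G$ is generic through it and that $\Phi(Z\oplus G)$ is total. Then $\Phi(Z\oplus G)(n)$ can be found by searching for any $X$-extension of $\sigma$ on which the computation converges. So $\Phi(Z\oplus G)\le_TZ\oplus X\in N'$, and again $\Phi(Z\oplus G)\ne A$. Meeting these countably many dense sets proves (b).

Thus $N''=N'[G]$ is symmetric. Let $c:[\omega]^2\to k$ belong to $N'$. For $i<k$ put $E^i=\{(x,y):x<y\text{ and }c(x,y)=i\}$. The sets $(E^i)^*$ partition $\omega$, so we may fix $i$ with $(E^i)^*\in\U$. After deleting finitely many elements we have $G\subseteq(E^i)^*$. For $x\in G$ the set $E^i_x$ belongs to $\U_0'\subseteq\U$, so $c(x,y)=i$ for all but finitely many $y\in G$. Repeatedly choosing the least new element of $G$ which has color $i$ with all earlier choices gives an infinite homogeneous set recursive in $c\oplus G$.
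\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rt}]
Put $M_0=\REC$. Given a symmetric $M_n$, let $N_n\supseteq M_n$ be as in Lemma \ref{lem:wkl}, let $N_n'\subseteq N_n''$ be as in Lemma \ref{lem:rt}, and put $M_{n+1}=N_n''$. Then
\[
M_n\subseteq N_n\equiv N_n'\subseteq M_{n+1},
\]
so existential sentences pass from $M_n$ to $M_{n+1}$. Let $M$ be a generic limit of this sequence. It is symmetric by Lemma \ref{lem:limit}(4).

Any condition realized in $M_n$ has a realization in $N_n'$. If this realization assigns a finite coloring of pairs to $C_i$, then $M_{n+1}$ contains an infinite homogeneous set for it. If it assigns an infinite binary tree to $C_i$, then $M_{n+1}$ contains a path. By Lemma \ref{lem:limit}(2), $M\models\WKLo+\RT$.
\end{proof}

\begin{rem}
Generic limits combine Robinson's finite forcing in $\omega$-logic (see Keisler \cite{keisler}) with the permutation argument of \cite{symm}. Lemma \ref{lem:wkl} is the construction of \cite[\S3]{symm} carried out over $M$, with cone avoidance as in Jockusch and Soare \cite{js}. The maximal definable ideal in Lemma \ref{lem:ultra} is modeled on the proof by Halpern and L\'evy \cite{hl} of the prime ideal theorem in a symmetric model of set theory. The use of $\Pi^0_1$ classes of partitions comes from Seetapun's theorem and its later proofs \cite{seetapun,cjs,dj}.
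\end{rem}

\section{Nonconservation results}
\label{sec:noncons}

Simpson, Tanaka and Yamazaki \cite{sty} proved that $\WKLo$ is conservative over $\RCAo$ for sentences $\forall X\,\exists!Y\,\theta$ with $\theta$ arithmetical. For $\ATRo$ and $\Sigma^1_2$ formulas, Simpson \cite[Theorems 4.3 and 4.5]{symm} showed two related facts. If there is provably a nonhyperarithmetical solution, then there is provably a perfect set of solutions. If there is provably a unique solution, then it is provably hyperarithmetical.

He asked for analogs of these facts for $\WKLo$ \cite[Questions 4.7 and 4.8]{symm}, and noted that a form of the first question goes back to Friedman. In this section we answer both questions. Throughout, $\varphi(X)$ has no free variable other than $X$.

Write $X\supseteq\psi$ if the characteristic function of $X$ extends the partial function $\psi$. Write $X\ne^*Y$ if $X$ and $Y$ differ at unboundedly many places.

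\begin{lem}\label{lem:psi}
There is a $\{0,1\}$-valued partial recursive function $\psi$ for which $\RCAo$ proves the following.
\begin{enumerate}
\item No recursive $X$ satisfies $X\supseteq\psi$.
\item If $X,Y\supseteq\psi$ and $X\ne^*Y$, then $0'$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
Call $s$ a \emph{$j$-stage} if $s=0$ or a number less than $j$ enters $0'$ at stage $s$. By bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding, there is a last $j$-stage $s_j$. The relation $s\ne s_j$ is $\Sigma^0_1$, and $s_j$ is nondecreasing in $j$.

To compute $\psi(\langle j,s\rangle)$, run two searches in parallel. The first looks for evidence that $s\ne s_j$, and the second for convergence of $\Phi_j(\langle j,s\rangle)$. If the first succeeds first, output $0$. If the second succeeds first, output a bit different from the value found. At $\langle j,s_j\rangle$ only the second search can succeed. Hence no total $\Phi_j$ extends $\psi$, which proves (1).

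For (2), the symmetric difference $D$ of $X$ and $Y$ is unbounded and disjoint from the domain of $\psi$. So every element of $D$ has the form $\langle j,s_j\rangle$. For each $i$, those with $j\le i$ are bounded, so we can search for $\langle j,s\rangle\in D$ with $j>i$. Then $i\in0'$ if and only if $i$ enters $0'$ by stage $s$. Thus $0'$ exists by $\Delta^0_1$ comprehension.
\end{proof}

For a first order formula $\alpha(n)$, we use $X=\alpha$ and $X\ne^*\alpha$ to compare $X$ with the class $\{n:\alpha(n)\}$, which need not be a set. Let $\theta_\alpha$ be the first order sentence saying that this class extends $\psi$ and that each of its bounded initial segments is coded by a number. Then $\WKLo$ proves
\begin{equation}\label{eq:dich}
\theta_\alpha\;\rightarrow\;\bigl(\exists X\,(X=\alpha)\;\lor\;\exists Y\,(Y\supseteq\psi\land Y\ne^*\alpha)\bigr).
\end{equation}
Indeed, $\Sigma^0_1$ separation gives some $Y\supseteq\psi$. If $Y$ agrees with $\alpha$ from some point on, then replacing an initial segment of $Y$ by the coded initial segment of $\alpha$ produces $X=\alpha$.

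\begin{thm}\label{thm:two}
There is an arithmetical formula $\varphi(X)$ such that
\[
\WKLo\vdash\exists X\,(X\notin\REC\land\varphi(X)),
\]
while in some $\omega$-model of $\WKLo$ the formula $\varphi$ has exactly one solution.
\end{thm}

\begin{proof}
By the low basis theorem \cite{js}, there is a low $A\supseteq\psi$. Let $\alpha$ be a first order definition of $A$, and let $\varphi(X)$ be
\[
X\supseteq\psi\;\land\;\bigl(\theta_\alpha\rightarrow(X=\alpha\lor X\ne^*\alpha)\bigr).
\]
By $\Sigma^0_1$ separation and \eqref{eq:dich}, $\WKLo$ proves that $\varphi$ has a solution. By Lemma \ref{lem:psi}(1), it proves that all solutions are nonrecursive.

Iterating the relativized low basis theorem gives an $\omega$-model $M$ of $\WKLo$ which contains $A$ and consists of low reals. The sentence $\theta_\alpha$ is true, and $A$ satisfies $\varphi$. Any other solution $Y\in M$ would satisfy $Y\supseteq\psi$ and $Y\ne^*A$. This would put $0'$ into $M$, by Lemma \ref{lem:psi}(2).
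\end{proof}

\begin{thm}\label{thm:unique}
There is a $\Sigma^1_1$ formula $\varphi(X)$ such that $\WKLo$ proves $\exists!X\,\varphi(X)$ but does not prove $\exists X\,(X\in\REC\land\varphi(X))$.
\end{thm}

\begin{proof}
We use two known results. First, the $\Sigma_2$-definable elements of a model of $\mathsf{PA}+\lnot\mathrm{Con}(\mathsf{PA})$ form a model $N$ of $\Sigma_1$ induction in which $\Sigma_2$ induction fails and every element is definable \cite[Chapter 10]{kaye}. Second, every model $N$ of $\Sigma_1$ induction expands to a model $(N,\mathcal S)$ of $\WKLo$ all of whose sets are definable in $N$ (H\'ajek \cite{hajek}; see also \cite{wong}).

Take such $N$ and $\mathcal S$, and choose $A\in\mathcal S$ with $A\supseteq\psi$. Let $\alpha$ define $A$ in $N$ without parameters. Let $\eta$ be the conjunction of $\theta_\alpha$ with the negation of an instance of $\Sigma_2$ induction which fails in $N$. Then $N\models\eta$. Let $\varphi(X)$ be the $\Sigma^1_1$ form of
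\[
(\eta\land X=\alpha)\;\lor\;
\Bigl(X=\emptyset\land\bigl(\lnot\eta\lor\exists Y\,(Y\supseteq\psi\land Y\ne^*\alpha)\bigr)\Bigr).
\]

Reason in $\WKLo$. If $\eta$ fails, then $\emptyset$ is the only solution. Suppose that $\eta$ holds. Then $0'$ does not exist, for otherwise every first order $\Sigma_2$ formula would be $\Sigma^0_1$ in $0'$, and $\Sigma_2$ induction would hold. By Lemma \ref{lem:psi}(2), the two alternatives in \eqref{eq:dich} are therefore mutually exclusive. Under the first, the set defined by $\alpha$ is the only solution. Under the second, $\emptyset$ is the only solution.

In $(N,\mathcal S)$ the unique solution is $A$, which is not recursive there by Lemma \ref{lem:psi}(1).
\end{proof}

The next result shows that Theorem \ref{thm:unique} depends on the restriction of induction.

\begin{thm}\label{thm:ind}
Let $T$ be $\WKLo$ together with induction for all arithmetical formulas, with set parameters allowed. If $\varphi(X)$ is $\Sigma^1_1$ and $T\vdash\exists!X\,\varphi(X)$, then $T\vdash\exists X\,(X\in\REC\land\varphi(X))$.
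\end{thm}

\begin{proof}
Suppose that $(N,\mathcal S)\models T$ and that its solution $A$ is not recursive there. Let $B\in\mathcal S$ be a witness for $\varphi(A)$. Let $\mathcal S^*$ consist of the sets definable in $(N,A,B)$ with number parameters. Then $(N,\mathcal S^*)$ satisfies $\ACAo$, and hence $T$.

It is provable in $\ACAo$ that each nonrecursive set is omitted by some countable coded $\omega$-model of $\WKLo$ \cite[\S VIII.2]{sosoa}. So there is $\mathcal S_1\subseteq\mathcal S^*$ with $A\notin\mathcal S_1$ and $(N,\mathcal S_1)\models T$. Let $A_1$ be the solution of $\varphi$ in $(N,\mathcal S_1)$. By upward absoluteness, $A$ and $A_1$ are distinct solutions in $(N,\mathcal S^*)$, a contradiction.
\end{proof}

\begin{rem}
The formula in Theorem \ref{thm:unique} is equivalent over $\WKLo$ to the $\Pi^1_1$ formula $\forall V\,(\varphi(V)\to V=X)$. So the answer is negative for $\Pi^1_1$ formulas too, contrary to the comment at the end of \cite[Question 4.8]{symm}. The theorem of \cite{sty} for arithmetical formulas is not affected.
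\end{rem}

\begin{rem}
Simpson \cite{pizowkl} used a result of Ku\v cera to refute Friedman's stronger assertion \cite[Theorem 1.7]{friedman} that, in the situation of Theorem \ref{thm:two}, there are provably uncountably many solutions. Lemma \ref{lem:psi} is related to that work. It is also related to the theorem of Day and Reimann \cite{dr} that, if $A$ is recursively enumerable and $P$ is of PA degree, then $A\le_TP$ or $0'\le_TA\oplus P$.
\end{rem}

\section{Intersection results}
\label{sec:inter}

The arguments of \cite{symm} use two models whose intersection is $\REC$ or $\HYP$. In this section we show that any such pair codes $0'$ or Kleene's $O$, respectively. Within a symmetric model, by contrast, the $\omega$-submodels of $\WKLo$ are closed under finite intersections.

\begin{thm}\label{thm:inter}
Let $M_1$ and $M_2$ be $\omega$-models of $\WKLo$, and let $Z\in M_1\cap M_2$. Suppose that $Z'\not\le_TX_1\oplus X_2$ for all $X_1\in M_1$ and $X_2\in M_2$. Then every infinite $Z$-recursive binary tree $T$ has a path in $M_1\cap M_2$.
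\end{thm}

\begin{proof}
Let $t(e)$ be the stage at which $e$ enters $Z'$, with $t(e)=\infty$ if $e\notin Z'$. Let $\sigma_t$ be the leftmost string of length $t$ in $T$. Let $Q$ be the class of sequences $Y=\langle Y_e\rangle_{e\in\omega}$ such that, for all $e$,
\begin{enumerate}
\item $Y_e{\upharpoonright}s\in T$ for all finite $s\le t(e)$, and
\item if $t(e)<\infty$, then $Y_e$ is $\sigma_{t(e)}$ followed by zeros.
\end{enumerate}
This class is nonempty and $\Pi^0_1(Z)$. Choose $Y^1\in Q\cap M_1$ and $Y^2\in Q\cap M_2$.

For $e\in Z'$ we have $Y^1_e=Y^2_e$. If $Y^1_e\ne Y^2_e$ for all $e\notin Z'$, then the complement of $Z'$ is recursively enumerable in $Y^1\oplus Y^2$. This gives $Z'\le_TZ\oplus Y^1\oplus Y^2$, contrary to hypothesis. So $Y^1_e=Y^2_e$ for some $e\notin Z'$, and this real is a path through $T$ lying in both models.
\end{proof}

\begin{cor}
If two $\omega$-models of $\WKLo$ are included in a Turing ideal which omits $0'$, then their intersection is an $\omega$-model of $\WKLo$. Any two PA degrees whose join is not above $0'$ have a common lower bound of PA degree.
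\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{thm:inter}, since $0'\le_TZ'$ for every $Z$. For the second, recall that every PA degree computes all members of some $\omega$-model of $\WKLo$, and that every such model contains a real of PA degree.
\end{proof}

There is a hyperarithmetical analog of Theorem \ref{thm:inter}.

\begin{thm}\label{thm:hypinter}
Let $M_1$ and $M_2$ be $\beta$-models, and let $Z\in M_1\cap M_2$. Suppose that $O^Z$ is not arithmetical in $X_1\oplus X_2$ for any $X_1\in M_1$ and $X_2\in M_2$. Then any two disjoint $\Pi^1_1(Z)$ sets $P_0,P_1\subseteq\omega$ are separated by a real in $M_1\cap M_2$. In particular $M_1\cap M_2\ne\HYP$.
\end{thm}

\begin{proof}
Let $|e|$ be the ordinal denoted by $e\in O^Z$, with $|e|=\infty$ for $e\notin O^Z$. Let $f_i$ be a recursive reduction of $P_i$ to $O^Z$. Let $Q$ be the class of sequences $\langle Y_e\rangle_{e\in\omega}$ such that, for all $e$ and $n$,
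\begin{enumerate}
\item if $|f_1(n)|<|e|$, then $n\in Y_e$, and
\item if $|f_0(n)|<|e|$, or if $e\in O^Z$ and $|e|\le|f_1(n)|$, then $n\notin Y_e$.
\end{enumerate}
By stage comparison, the hypotheses of these clauses are $\Pi^1_1(Z)$. They are mutually exclusive, so $Q$ is a nonempty $\Sigma^1_1(Z)$ class. For $e\in O^Z$ the clauses determine $Y_e$. For $e\notin O^Z$ they say that $Y_e$ separates $P_1$ from $P_0$.

Choose $Y^i\in Q\cap M_i$ for $i=1,2$. The set $\{e:Y^1_e=Y^2_e\}$ includes $O^Z$ and is arithmetical in $Y^1\oplus Y^2$. So it contains some $e\notin O^Z$, and $Y^1_e$ is the required real. The last assertion follows because there are disjoint $\Pi^1_1$ sets with no hyperarithmetical separation.
\end{proof}

\section{Some open questions}
\label{sec:questions}

A sentence $\forall X\,\exists Y\,\theta(X,Y)$, with $\theta$ arithmetical, \emph{admits cone avoidance} if, whenever $X\le_TZ$ and $A\not\le_TZ$, there is $Y$ with $\theta(X,Y)$ and $A\not\le_TZ\oplus Y$. We have not been able to extend Theorem \ref{thm:rt} to all such sentences.

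\begin{que}
Does every $\Pi^1_2$ sentence which admits cone avoidance hold in a symmetric $\omega$-model of $\RCAo$? By Theorem \ref{thm:general}, it would be enough to find an $\omega$-model of it all of whose $\Sigma^1_1$ singletons are recursive.
\end{que}

\begin{que}
If two $\beta$-models are included in a $\beta$-model which omits $O$, must their intersection be a $\beta$-model?
\end{que}

\end{document}
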